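\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\title{On finitely satisfiable generics, invariant measures, and the independence property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Mb}{\bar M}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Good}{\operatorname{Good}}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of whether a group with finitely satisfiable generics ($fsg$) in an arbitrary theory is $fim$, as it is under $NIP$. The answer is negative: there is an abelian $f sg$ group, in a supersimple theory of rank $1$, with many invariant Keisler measures, none of which is even definable. We also give a group with no invariant measure at all, although it has a global type with stabilizer $G^{00}$ whose translates are all invariant over one small model.
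\end{abstract}

\section{Introduction and preliminaries}

A definable group $G$ has {\em finitely satisfiable generics}, or $fsg$, if there are a global type $p$ of $G$ and a small model $M$ such that every left translate of $p$ is finitely satisfiable in $M$. The notion is due to Hrushovski, Peterzil and Pillay \cite{HPP}, and covers both stable groups and definably compact groups in $o$-minimal expansions of real closed fields. Its basic theory needs no assumption on the ambient theory: the nongeneric definable sets form an ideal, $G^{00}$ exists, and $G^{00}$ is the stabilizer of each generic type.

The measure theory of these groups, on the other hand, was developed under $NIP$. By \cite{HPP}, \cite{HP} and \cite{HPS}, an $fsg$ group in an $NIP$ theory has exactly one invariant Keisler measure. This measure is positive on precisely the generic sets, and it is a frequency interpretation measure ($fim$), so in particular it is definable.

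Chernikov, Gannon and Krupi\'nski \cite{CGK} call a group in an arbitrary theory $fim$ if it has an invariant $fim$ measure, and they extend much of the above, including uniqueness, to such groups. Every $fim$ group has $fsg$. The converse has, as far as we know, remained open outside $NIP$, as has the weaker statement that an $fsg$ group has at most one invariant measure. It is known from \cite{CG} and \cite{CGH} that the various forms of generic stability come apart outside $NIP$ for individual types and measures. For the problem at hand, however, all the invariant measures on a given group have to be controlled at once.

Our main result is that each of the three conclusions of the $NIP$ theory fails, in a single example.

\begin{Theorem}\label{main} (Finitely satisfiable case). There is a complete theory $T$ in a countable language, which expands the theory of infinite $\F_2$-vector spaces and is supersimple of $SU$-rank $1$, such that the additive group $G$ of the monster model has $fsg$ and the following hold.
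\newline
(i) No translation invariant global Keisler measure on $G$ is definable. In particular $G$ is not $fim$.
\newline
(ii) There are $2^{2^{\aleph_0}}$ translation invariant global Keisler measures on $G$ which vanish on all nongeneric sets.
\newline
(iii) Some translation invariant global Keisler measure on $G$ gives a nongeneric set measure greater than $3/4$.
\end{Theorem}

The idea is to fix a closed nowhere dense set $W$ of positive Haar measure in the compact quotient $G/G^{00}$, and to add predicates which are locally constant off $W$ but almost unconstrained above $W$. Generic types only see the complement of $W$, while invariant measures see $W$ as well. In symbolic dynamics this is the mechanism behind the Toeplitz flows \cite{JK} which are not uniquely ergodic \cite{Williams}. To control quantifiers we make the predicates generic above $W$, in the manner of Chatzidakis and Pillay \cite{CP}. For (i) we add a parity rule of Thue--Morse type (compare \cite{Keane}) and allow a slowly growing number of exceptions to it. There are enough exceptions for quantifier elimination to survive, and too few for an invariant measure to notice them.

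Our second result concerns the existence of invariant measures. Under $NIP$ it suffices for this that $G$ has a global type with bounded orbit \cite{CS}. Petrykowski conjectured the same for all theories (see \cite{Newelski}), and Chernikov \cite{Chernikov} has recently refuted the conjecture in a simple expansion of the free group. The subgroup which stabilizes his type comes from an auxiliary embedding of the monster model in an ultrapower. His theorem does not assert that this subgroup is type-definable, or that the type is invariant over a small model. We show that both properties can be added, although our theory is not simple.

\begin{Theorem}\label{second} (Invariant case). There is a complete expansion of $RCF$ by four predicates in which $G=SO(3)$ has the following properties. The subgroup $G^{00}$ exists, and there are a global type $p$ of $G$ and a small model $M_0$ such that $\Stab(p)=G^{00}$ and every left translate of $p$ is invariant over $M_0$. Nevertheless $G$ is not definably amenable.
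\end{Theorem}

The group in Theorem \ref{main} is abelian, so it does have invariant measures, and the type in Theorem \ref{second} is only claimed to be invariant. Whether every $fsg$ group is definably amenable is not settled here; see Question \ref{question}.

\vspace{2mm}
\noindent
The remainder of this section contains background and the combinatorics needed for the first example. Theorem \ref{main} is proved in Sections 2, 3 and 4, and Theorem \ref{second} in Section 5, which is independent of them. We write $\Mb$ for a monster model of the theory under discussion, and ``global'' means over $\Mb$.

\subsection{Keisler measures}
A global Keisler measure on a definable group $G$ is a finitely additive probability measure $\mu$ on the subsets of $G$ definable with parameters from $\Mb$. An {\em invariant measure} will always mean one that is invariant under left translation by $G=G(\Mb)$. The group is {\em definably amenable} if it has an invariant measure.

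\begin{Definition} The measure $\mu$ is {\em definable} if there is a small model $M$ such that, for each formula $\phi(x,y)$, the number $\mu(\phi(x,b))$ depends only on $\tp(b/M)$, and the resulting map $S_y(M)\to[0,1]$ is continuous.
\end{Definition}

Roughly, $\mu$ is $fim$ over $M$ if for each $\phi(x,y)$ the average along a long $\mu$-random tuple approximates $\mu(\phi(x,b))$ uniformly in $b$, with high probability, and this is witnessed by formulas over $M$. See \cite{HPS} or \cite{CGH} for the full definition. Such a measure is, for each $\phi$, a uniform limit of averages of points of $M$. Hence it is definable, and this is all that we use about $fim$.

\subsection{Generic types and $fsg$}
A definable subset of $G$ is {\em generic} if finitely many of its left translates cover $G$, and a type is generic if all its formulas are. We write $G^{00}$ for the smallest type-definable subgroup of bounded index, when there is one.

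\begin{Fact}\label{fsg} (i) (\cite{HPP}, Section 4) Suppose $G$ has $fsg$, in any theory. Then global generic types exist, and they are all finitely satisfiable in one small model. Moreover $G^{00}$ exists and is the stabilizer of each of them.
\newline
(ii) (\cite{HPP}, Section 8) In $RCF$ the group $SO(3)$ has $fsg$, and its $G^{00}$ is the kernel of the standard part map onto $SO(3,\R)$.
\end{Fact}

By (i), an $fsg$ group acts on its compact space of generic types through $G/G^{00}$. So it is definably amenable whenever $G/G^{00}$ is amenable as a discrete group. We do not know the answer in general.

\begin{Question}\label{question} Is every $fsg$ group definably amenable?
\end{Question}

\subsection{Toeplitz colourings}
For $n\geq1$ let $V_n=\F_2^{\,n+2}$. Fix $\gamma_n\in V_n$ and a linear map $\lambda_n:V_n\to\F_2$ with $\lambda_n(\gamma_n)=1$. Put
$$K=\prod_{n\geq1}V_n,\qquad \Gamma=\bigoplus_{n\geq1}V_n\subseteq K,\qquad \Gamma_N=V_1\oplus\dots\oplus V_N\subseteq\Gamma .$$
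So $K$ is a compact group, and each nonempty open subset of $K$ contains infinitely many elements of $\Gamma$. We write $t|N$ for the image of $t\in K$ in $K_N=V_1\times\dots\times V_N$. Let
$$W=\{t\in K: t_n\neq0\text{ for all }n\}.$$
This set is closed and nowhere dense, and its Haar measure is
$$w=\prod_{n\geq1}(1-2^{-n-2})>1-\sum_{n\geq1}2^{-n-2}=3/4 .$$

Choose functions $h_m:K_{m-1}\to\F_2$, for $m\geq1$, such that
\newline
(*) for every $N$ and every function $e:K_N\to\F_2$ there are infinitely many $m>N$ with $h_m(s)=e(s|N)$ for all $s\in K_{m-1}$.
\newline
This can be done because there are only countably many pairs $(N,e)$. For $t\notin W$ let $m(t)$ be the least $n$ with $t_n=0$, and define
$$F(t)=\Big(\sum_{n<m(t)}\lambda_n(t_n),\ \ h_{m(t)}\big(t|(m(t)-1)\big)\Big)\in\F_2^2 .$$
The value $F(t)$ is determined by $t|m(t)$. So $F$ is locally constant on $K\setminus W$, and $F(s)$ makes sense for any $s\in K_N$ having a zero coordinate. The first component of $F$ will be responsible for Theorem \ref{main}(i), and the second for (ii) and (iii).

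Now let $A$ be a set with an action of $\Gamma$, and $\rho:A\to K$ a map such that $\rho(a+\gamma)=\rho(a)+\gamma$ for all $a\in A$ and $\gamma\in\Gamma$. The action is then free. A {\em colouring} of $A$ is a map $c=(c^1,c^2):A\to\F_2^2$.

\begin{Definition}\label{legal} (i) A point $a\in A$ is {\em $n$-bad} for $c$ if $\rho(a)_j\neq0$ for all $j<n$, and $c^1(a)=c^1(a+\gamma_n)$.
\newline
(ii) The colouring $c$ is {\em legal for $\rho$} if
\begin{itemize}
\item[(L1)] $c(a)=F(\rho(a))$ whenever $\rho(a)$ has a zero coordinate, and
\item[(L2)] for each $n$, every $V_n$-orbit contains at most $2n$ points which are $n$-bad.
\end{itemize}
(iii) An {\em $N$-pattern} is a map $K_N\to\F_2^2$ satisfying (L1), and (L2) for $n\leq N$, where $\rho$ is read as the identity map of $K_N$.
\end{Definition}

Legality can be checked on each $\Gamma$-orbit separately. Also, $a\mapsto\rho(a)|N$ maps each $\Gamma_N$-orbit bijectively onto $K_N$, and it carries a legal colouring to an $N$-pattern. The next lemma is a partial converse.

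\begin{Lemma}\label{extension} (i) $F$ extends to a colouring $\tilde F$ of $K$ such that, for any $A$ and $\rho$, each $V_n$-orbit has at most two $n$-bad points for $\tilde F\circ\rho$. In particular $\tilde F\circ\rho$ is legal for $\rho$.
\newline
(ii) Let $k\leq N$, and let $a_1,\dots,a_k\in A$ lie in distinct $\Gamma_N$-orbits. Suppose that $\rho(a_i)_n\neq0$ for all $i$ and all $n>N$. Then for any $N$-patterns $c_1,\dots,c_k$ there is a colouring $c$, legal for $\rho$, such that $c(a)=c_i(\rho(a)|N)$ for all $i$ and all $a\in a_i+\Gamma_N$.
\end{Lemma}
\begin{proof} (i) Let $\lambda:K\to\F_2$ be any linear map extending all the $\lambda_n$, and put $\tilde F(t)=(\lambda(t),0)$ for $t\in W$. Suppose that $t_j\neq0$ for $j<n$ and that $t_n\notin\{0,\gamma_n\}$. Then either $t$ and $t+\gamma_n$ both lie in $W$, or both lie outside $W$ and $m(t)=m(t+\gamma_n)>n$. In either case the first components of $\tilde F(t)$ and $\tilde F(t+\gamma_n)$ differ by $\lambda_n(\gamma_n)=1$. So an $n$-bad point $a$ has $\rho(a)_n\in\{0,\gamma_n\}$, and a $V_n$-orbit has just two such points.

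(ii) Define $c$ as required on the sets $a_i+\Gamma_N$, and let it be $\tilde F\circ\rho$ elsewhere. If $a\in a_i+\Gamma_N$ and $\rho(a)$ has a zero coordinate, then that coordinate is among the first $N$. So (L1) holds, as $c_i$ is a pattern.

If $n\leq N$, each $V_n$-orbit lies inside a $\Gamma_N$-orbit, on which $c$ is given either by a pattern or by $\tilde F\circ\rho$. So (L2) holds for $n$. If $n>N$, a $V_n$-orbit meets each $a_i+\Gamma_N$ at most once, so on this orbit $c$ differs from $\tilde F\circ\rho$ in at most $k$ places. Each change creates at most two $n$-bad points. By (i) there are at most $2+2k\leq2n$ of them in all.
\end{proof}

\section{The theory}
In this section we define $T$ and describe its types.

The language has the symbol $+$, a constant for each element of $\Gamma$, a unary predicate for each pair $(n,v)$ with $v\in V_n$, and two further unary predicates $P$ and $Q$. The predicate for $(n,v)$ is read as $\pi(x)_n=v$. We treat $P$ and $Q$ as $\F_2$-valued functions and write $C=(P,Q)$. Let $T^0$ say the following.
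\begin{itemize}
\item The universe is an $\F_2$-vector space, and the constants add as they do in $\Gamma$.
\item The predicates for the pairs $(n,v)$ define a homomorphism $\pi$ into $K$, and $\pi(\gamma)=\gamma$ for $\gamma\in\Gamma$.
\item The colouring $C$ is legal for $\pi$.
\end{itemize}
These are universal axioms. As $\Gamma$ is disjoint from $W$, the colours of the constants are fixed by (L1). With these colours $\Gamma$ is a model of $T^0$, by Lemma \ref{extension}(i), and it embeds in every model.

The theory $T$ consists of $T^0$ together with the following axiom for each $N$, each $k\leq N$, each $s\in K_N$ and all $N$-patterns $c_1,\dots,c_k$.
\begin{itemize}
\item[(E)] For all $b_1,\dots,b_k$ in distinct cosets of $\Gamma_N$ there is $x$, outside these cosets, such that $\pi(x)|N=s$ and
$$C(x+b)=c_i\big(\pi(x+b)|N\big)\quad\text{for all $i$ and all }b\in b_i+\Gamma_N .$$
\end{itemize}

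\begin{Lemma} $T$ is consistent.
\end{Lemma}
\begin{proof} By a union of chains argument, it is enough to take a model $A$ of $T^0$ and an instance of (E) with $b_1,\dots,b_k\in A$, and to find a witness in a larger model of $T^0$. For $n>N$ we have $|V_n|>k$. So there is $t\in K$ with $t|N=s$ and $t_n\neq\pi(b_i)_n$ for all $i$ and all $n>N$. Form the vector space $A\oplus\langle x\rangle$ and extend $\pi$ by $\pi(x)=t$. Keep the colours on $A$, and colour $x+A$ using Lemma \ref{extension}(ii), with $\rho=\pi$ and $a_i=x+b_i$. This gives a model of $T^0$ in which $x$ is a witness.
\end{proof}

Let $A$ be a union of $\Gamma$-cosets in a model of $T$, let $t\in K$, and let $c$ be a colouring of $A$. We write $\Sigma_{t,c}(x)$ for the set of formulas saying that
$$\pi(x)=t,\qquad\text{and}\qquad x\neq b\ \text{ and }\ C(x+b)=c(b)\ \text{ for all }b\in A .$$
We write $t+\pi$ for the map $b\mapsto t+\pi(b)$.

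\begin{Lemma}\label{realize} If $c$ is legal for $t+\pi$, then $\Sigma_{t,c}(x)$ is consistent.
\end{Lemma}
\begin{proof} A finite part of $\Sigma_{t,c}$ involves a finite set $S\subseteq A$ and the first $N$ coordinates of $\pi(x)$, where we may assume $N\geq|S|$. Let $b_1,\dots,b_k\in S$ represent the $\Gamma_N$-cosets which meet $S$. As $c$ is legal, the rule
$$c_i\big((t+\pi(b))|N\big)=c(b)\qquad(b\in b_i+\Gamma_N)$$
defines an $N$-pattern $c_i$. Now apply (E) with $s=t|N$.
\end{proof}

\begin{Corollary}\label{qe} $T$ is complete and has quantifier elimination. If $A$ is a substructure of a model of $T$, then the complete $1$-types over $A$ which are not realized in $A$ are exactly those axiomatized by the sets $\Sigma_{t,c}$, where $t\in K$ and $c$ is a colouring of $A$ which is legal for $t+\pi$.
\end{Corollary}
\begin{proof} Let $a\notin A$. The substructure generated by $A$ and $a$ is $A\oplus\langle a\rangle$. Its isomorphism type over $A$ is determined by $t=\pi(a)$ and the colouring $c(b)=C(a+b)$, which is legal for $t+\pi$. By Lemma \ref{realize}, any embedding of $A$ in a sufficiently saturated model of $T$ therefore extends to $a$. This gives quantifier elimination and the description of types. Completeness follows, as all models have the common substructure $\Gamma$.
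\end{proof}

\begin{Proposition} $T$ is supersimple of $SU$-rank $1$.
\end{Proposition}
\begin{proof} It suffices to show that no nonalgebraic formula in one variable divides over $\emptyset$ (see \cite{Wagner} for the background). Such a formula lies in a nonalgebraic type $p(x,B)$ over a countable substructure $B$, say the type given by $\Sigma_{t,c}$. Enumerate $B$ without repetitions as $(b^\alpha)_\alpha$, and let $B_i=(b_i^\alpha)_\alpha$, $i<\omega$, be an indiscernible sequence with $B_0=B$.

Suppose $b_i^\alpha=b_j^\beta$ for some $i<j$. By indiscernibility $b_1^\alpha=b_2^\beta=b_0^\alpha=b_1^\beta$, so $\alpha=\beta$. Hence $c'(b_i^\alpha)=c(b^\alpha)$ is a well-defined colouring of $\bigcup_iB_i$. Each $\Gamma$-coset in this union lies in a single $B_i$, and the map $b^\alpha\mapsto b_i^\alpha$ preserves $\pi$ and the action of $\Gamma$. So $c'$ is legal for $t+\pi$. By Lemma \ref{realize}, $\Sigma_{t,c'}$ is consistent, and it implies $p(x,B_i)$ for every $i$.
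\end{proof}

\section{Generic types}
In this section and the next, $G$ is the additive group of a monster model $\Mb$ of $T$. By saturation $\pi:G\to K$ is onto.

Call a definable subset of $G$ {\em thin} if it is contained in the union of a finite set and a set $\pi^{-1}(Z)$, with $Z\subseteq K$ closed and nowhere dense. Finite unions and translates of thin sets are thin. The group $G$ is not thin, because $K\setminus Z$ contains infinitely many elements of $\Gamma$.

\begin{Lemma}\label{generic} The following are equivalent for a definable set $X\subseteq G$.
\newline
(i) $X$ is generic.
\newline
(ii) $X$ is not thin.
\newline
(iii) For some nonempty open $O\subseteq K$, all but finitely many elements of $\pi^{-1}(O)$ lie in $X$.
\end{Lemma}
\begin{proof} The remarks above show that (i) implies (ii).

Assume (ii). By quantifier elimination there is a finite set $B\subseteq G$ such that $X$ is a Boolean combination of conditions $x=b$, $\pi(x+b)_n=v$, $P(x+b)=1$ and $Q(x+b)=1$, with $b\in B$. The set $Z=\bigcup_{b\in B}(W+\pi(b))$ is closed and nowhere dense. If $\pi(a)\notin Z$, then $C(a+b)=F(\pi(a)+\pi(b))$ for each $b\in B$, and $F$ is locally constant. So there is an open set $O\subseteq K\setminus Z$ such that, for $a\notin B\cup\pi^{-1}(Z)$, we have $a\in X$ if and only if $\pi(a)\in O$. As $X$ is not thin, $O$ is nonempty. This gives (iii).

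Assume (iii). The set $O$ contains a coset of an open subgroup of $K$. So some translate of $X$ contains $H\setminus S$, where $H$ is a subgroup of $G$ of finite index and $S$ is finite. For $h\in H\setminus(S+S)$, the set $H\setminus S$ and its translate by $h$ cover $H$. So $X$ is generic.
\end{proof}

\begin{Corollary}\label{hasfsg} $G$ has $fsg$. Any set of formulas whose finite conjunctions are generic extends to a global generic type.
\end{Corollary}
\begin{proof} By Lemma \ref{generic} the nongeneric definable sets form a proper ideal. This gives the second statement, and in particular a global generic type $p$. Every translate of $p$ is generic. By Lemma \ref{generic}(iii) every generic set meets $\Gamma$. So every translate of $p$ is finitely satisfiable in $\Gamma$, and hence in any model.
\end{proof}

The following supply of generic types will be used for Theorem \ref{main}(ii).

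\begin{Lemma}\label{pchi} Let $\chi:K\to\F_2$ be any function. Then there is a global generic type $p_\chi(x)$ which contains the formula $Q(x+b)=\chi(\pi(b))$ for every $b\in\pi^{-1}(W)$.
\end{Lemma}
\begin{proof} Take finitely many of these formulas, and let $u^1,\dots,u^k\in W$ be the distinct values of $\pi(b)$ which occur. Choose $N\geq k$ such that the $u^i|N$ are distinct, and choose $e:K_N\to\F_2$ with $e(u^i|N)=\chi(u^i)$. By (*) there are $N<m_1<\dots<m_k$ such that $h_{m_j}(s)=e(s|N)$ for all $j$ and $s$. Choose $t\in K$ so that
\begin{itemize}
\item $t_n=0$ for $n\leq N$,
\item $t_n=u^j_n$ for $n=m_j$, and
\item $t_n\notin\{u^1_n,\dots,u^k_n\}$ for all other $n$.
\end{itemize}
For each $i$ the element $t+u^i$ has a zero coordinate at $m_i$, and all its zero coordinates are among $m_1,\dots,m_k$. Moreover $(t+u^i)|N=u^i|N$. So the second component of $F(t+u^i)$ is $e(u^i|N)=\chi(u^i)$.

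As $F$ is locally constant, the same holds with $t$ replaced by any point of some open neighbourhood $O$ of $t$. By (L1) our finitely many formulas hold throughout $\pi^{-1}(O)$, so their conjunction is generic. Now use Corollary \ref{hasfsg}.
\end{proof}

\begin{Remark} It follows that $G$ has $2^{2^{\aleph_0}}$ generic types. Newelski \cite{Newelski} proved definable amenability for groups whose space of weakly generic types is absolutely bounded by $2^{\aleph_0}$. So his hypothesis does not follow from $fsg$, even in a countable language.
\end{Remark}

\section{Invariant measures}
We now complete the proof of Theorem \ref{main}, beginning with part (i).

\begin{Proposition} No invariant measure on $G$ is definable.
\end{Proposition}
\begin{proof} Let $\mu$ be an invariant measure on $G$. For $b\in G$ put
$$D_b=\{x\in G:P(x)\neq P(x+b)\},\qquad\delta(b)=\mu(D_b).$$

\noindent
{\em Claim I.} $\delta(\gamma_n)\geq w-2n/2^{n+2}$ for every $n$.
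\newline
{\em Proof.} Let $E=\{x:\pi(x)_j\neq0\text{ for all }j<n\}$. The fibres of the map $x\mapsto\pi(x)|(n-1)$ are translates of one another, so they have equal measure. Hence $\mu(E)=\prod_{j<n}(1-2^{-j-2})\geq w$. The set $Y=E\setminus D_{\gamma_n}$ is the set of $n$-bad points of $G$. By (L2) each element of $G$ lies in at most $2n$ of the sets $Y+v$, $v\in V_n$. By invariance $|V_n|\,\mu(Y)\leq2n$, and the claim follows.

\vspace{2mm}
\noindent
{\em Claim II.} $\delta(a)+\delta(b)+\delta(a+b)\leq2$ for all $a,b\in G$.
\newline
{\em Proof.} For every $x$, two of $P(x)$, $P(x+a)$ and $P(x+b)$ are equal. So no $x$ lies in all three of the sets $D_a$, $D_b$ and $a+D_{a+b}$.

\vspace{2mm}
\noindent
{\em Claim III.} Let $M$ be a small model, and $q(x)\in S(M)$ a type which is not realized in $M$ and which implies $\pi(x)=0$. Then there are $a,b\in G$ such that $a$, $b$ and $a+b$ all realize $q$.
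\newline
{\em Proof.} By Corollary \ref{qe}, $q$ is axiomatized by $\Sigma_{0,c}$ for a colouring $c$ of $M$ which is legal for $\pi$. Let $a$ realize $q$. Colour $M\cup(a+M)$ by putting $c'(d)=c'(a+d)=c(d)$ for $d\in M$. Since $\pi(a)=0$, the map $d\mapsto a+d$ preserves $\pi$ and the action of $\Gamma$, so $c'$ is legal for $\pi$. By Lemma \ref{realize} some $b\in G$ realizes $\Sigma_{0,c'}$. Then both $b$ and $a+b$ realize $\Sigma_{0,c}$.

\vspace{2mm}
\noindent
Suppose now that $\mu$ is definable over the small model $M$. Let $q$ be the limit of the types $\tp(\gamma_n/M)$ along a nonprincipal ultrafilter. The $\gamma_n$ are distinct and converge to $0$ in $K$, so $q$ is as in Claim III. By definability and Claim I, $\delta$ takes a value at least $w$ on each realization of $q$. For the elements $a,b$ given by Claim III we obtain
$$\delta(a)+\delta(b)+\delta(a+b)\geq3w>9/4,$$
which contradicts Claim II.
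\end{proof}

For parts (ii) and (iii) we average translates of types, using a mean which gives large mass to $\pi^{-1}(W)$.

\begin{Lemma}\label{mean} There is a translation invariant, finitely additive probability measure $\nu$ on all subsets of $G$ such that $\nu(\pi^{-1}(W))\geq w$.
\end{Lemma}
\begin{proof} Let $H$ be a finite subgroup of $G$. The proportion of $h\in H$ with $t+\pi(h)\in W$ is a function of $t\in K$ whose Haar integral is $w$. As $\pi$ is onto, there is a coset of $H$ in which $\pi^{-1}(W)$ has density at least $w$. Let $\nu_H$ be normalized counting measure on this coset; it is invariant under $H$. Every finite subset of $G$ lies in a finite subgroup. So there is an ultrafilter on the set of finite subgroups which contains $\{H:g\in H\}$ for each $g\in G$. Let $\nu$ be the limit of the $\nu_H$ along it.
\end{proof}

Fix such a $\nu$. For any global type $p$ of $G$, the rule
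$$\mu_p(X)=\nu(\{g\in G:X\in g+p\})$$
defines an invariant measure on $G$. For $b\in G$ put
$$D'_b=\{x\in G:Q(x)\neq Q(x+b)\}.$$
Thus $D'_b\in g+p$ if and only if $p(x)$ contains the formula $Q(x+g)\neq Q(x+g+b)$.

\vspace{2mm}
\noindent
{\em Proof of Theorem \ref{main}(ii).}
Let $\chi:K\to\F_2$ be linear, not necessarily continuous, and let $p=p_\chi$ be given by Lemma \ref{pchi}. All translates of $p$ are generic, so $\mu_p$ vanishes on nongeneric sets.

Fix $b\in G$. The set of $g$ such that $\pi(g)$ and $\pi(g+b)$ both lie in $W$ has $\nu$-measure at least $2w-1>1/2$. For such $g$ we have $D'_b\in g+p$ if and only if $\chi(\pi(b))=1$. So $\mu_p(D'_b)>1/2$ if $\chi(\pi(b))=1$, and $\mu_p(D'_b)<1/2$ otherwise. Hence $\mu_p$ determines $\chi$. As $K$ has dimension $2^{\aleph_0}$ over $\F_2$, this gives $2^{2^{\aleph_0}}$ measures.

There are no more than this. Two definable sets with the same trace on $\Gamma$ have nongeneric symmetric difference, so a measure vanishing on nongeneric sets is determined by a function from a family of subsets of $\Gamma$ to $[0,1]$. \qed

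\vspace{2mm}
\noindent
{\em Proof of Theorem \ref{main}(iii).}
By saturation there is $b\neq0$ with $\pi(b)=0$. By (L1), $D'_b\subseteq\pi^{-1}(W)$, so $D'_b$ is not generic. Choose a linear map $e:G\to\F_2$ with $e(b)=1$. Let $c$ be the colouring of $G$ obtained from $\tilde F\circ\pi$ by changing the second component to $e(g)$ at each $g\in\pi^{-1}(W)$. This affects neither (L1) nor (L2), so $c$ is legal for $\pi$. Let $p$ be the global type axiomatized by $\Sigma_{0,c}$.

If $\pi(g)\in W$, then $p$ contains $Q(x+g)=e(g)$ and $Q(x+g+b)=e(g)+1$, so $D'_b\in g+p$. Hence $\mu_p(D'_b)\geq w>3/4$. This finishes the proof of Theorem \ref{main}. \qed

\section{The rotation group}
We turn to Theorem \ref{second}. From now on $G=SO(3)$. We use the paradoxical colourings introduced in \cite{CHK}. The theory is built by the method of \cite{CP}, which was applied to these colourings over stable base theories in \cite{CHK} and \cite{Chernikov}. The new step is to colour the points of a field extension according to their standard parts.

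Fix elements $a_{ij}\in SO(3,\Q)$, for $1\leq i\leq4$ and $1\leq j\leq3$, which freely generate a free group $\Lambda$. Let $\Lambda$ act freely on a set $X$, and let $Y\subseteq X$. A map $c:Y\to\{1,2,3,4\}$ is a {\em good colouring} if, whenever $x,a_{i1}x,a_{i2}x,a_{i3}x$ all lie in $Y$, there is $j$ with $c(a_{ij}x)=i$.

\begin{Fact}\label{good} (i) (\cite{CHK}, Lemma 3.2) Every free $\Lambda$-set has a good colouring.
\newline
(ii) (\cite{CHK}, Lemma 3.5) Let $X_0$ be a subset of size $n\geq1$ of a free $\Lambda$-set $X$. A map $X_0\to\{1,2,3,4\}$ extends to a good colouring of $X$ provided that it extends to a good colouring of the set of all $\lambda x$, with $x\in X_0$ and $\lambda\in\Lambda$ of word length at most $2^{n+1}-1$.
\newline
(iii) (\cite{CP}, Lemma 2.3) Suppose a complete theory eliminates $\exists^\infty$, and let $\phi(\bar x,y)$ be a formula. Then the set of $b$ such that $\phi(\bar x,b)$ has a solution in the monster model with no coordinate in $\operatorname{acl}(b)$ is definable without parameters.
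\end{Fact}

Let $R$ be a real closed field, so that $\Lambda$ acts freely on $G(R)$ by left multiplication. Let $\eta\in\{1,2,3,4\}^n$ and $\bar z\in G(R)^n$. By (ii), whether some good colouring of $G(R)$ gives each $z_r$ the colour $\eta_r$ depends only on which of finitely many equations $z_r=\lambda z_s$ hold. So this is expressed by a formula $\Good_\eta(\bar z)$ of the language $L_0$ of ordered rings, independent of $R$.

A matrix lies outside $G(R)$ just when one of its entries lies outside $R$. So by (iii), applied to each way of choosing one entry from each $z_r$, every $L_0$-formula $\psi(\bar z,y)$ has an associated $L_0$-formula $\psi^\eta(y)$ with the following property. We have $R\models\psi^\eta(b)$ if and only if some real closed field $R'\supseteq R$ contains $z_1,\dots,z_n\in G(R')\setminus G(R)$ satisfying $\psi(\bar z,b)\wedge\Good_\eta(\bar z)$.

By a {\em coloured field} we mean a real closed field $R$ with predicates $C_1,\dots,C_4$ for the classes of a good colouring of $G(R)$. Let $T'$ be the theory of coloured fields together with all the axioms
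$$\forall y\,\Big(\psi^\eta(y)\to\exists\bar z\,\big(\psi(\bar z,y)\wedge\bigwedge_rC_{\eta_r}(z_r)\big)\Big).$$

\begin{Lemma}\label{companion} (i) $T'$ is consistent.
\newline
(ii) Let $N\models T'$, let $A$ be a real closed subfield of $N$ with the induced colouring, and let $B$ be a coloured field extending $A$. If $N$ is $|B|^+$-saturated, then $B$ embeds in $N$ over $A$.
\newline
(iii) A colour preserving isomorphism between real closed subfields of models of $T'$ is elementary.
\end{Lemma}
\begin{proof} (i) Coloured fields exist by Fact \ref{good}(i). Let $R$ be one, and suppose $R\models\psi^\eta(b)$, witnessed by $R'$ and $\bar z$. Take a good colouring of $G(R')$ which gives $\bar z$ the colours $\eta$. Use it on $G(R')\setminus G(R)$, and keep the old colours on $G(R)$. Both sets are $\Lambda$-invariant, so the result is good, and we have witnessed this instance of the axiom. As $RCF$ is model complete, a union of chains gives a model of $T'$.

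(ii) By saturation it is enough to realize a finite part of the diagram of $B$ over $A$. The elements of $G(A)$ already have the right colours. So after quantifying out the remaining variables, this finite part follows from a formula $\psi(\bar z,b)\wedge\bigwedge_rC_{\eta_r}(z_r)$, with $b$ from $A$, which is satisfied by a tuple from $G(B)\setminus G(A)$. This tuple satisfies $\Good_\eta$, so $A\models\psi^\eta(b)$. By model completeness of $RCF$ we have $N\models\psi^\eta(b)$, and the corresponding axiom applies.

(iii) Pass to sufficiently saturated elementary extensions. By (ii), the colour preserving isomorphisms between small real closed subfields then form a back-and-forth system.
\end{proof}

Let $\Mb$ be a monster model of any completion of $T'$. For every real closed field $R$ we have the standard part homomorphism $\st:G(R)\to G(\R)$. It is the identity on $\Lambda$, and it is preserved by embeddings of real closed fields. Fix a good colouring $c_0$ of $G(\R)$.

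\begin{Lemma}\label{lift} Let $r$ be a complete $L_0$-type of $G$ over $\Mb$ which is not realized in $\Mb$.
\newline
(i) There is a unique complete type $\hat r\supseteq r$ over $\Mb$ with the following property. If $x$ realizes $\hat r$ and $B$ is the real closure of $\Mb(x)$, then every $y\in G(B)\setminus G(\Mb)$ has colour $c_0(\st(y))$.
\newline
(ii) For $g\in G(\Mb)$ and $\sigma\in\operatorname{Aut}(\Mb)$ we have $g\hat r=\widehat{gr}$ and $\sigma\hat r=\widehat{\sigma r}$.
\end{Lemma}
\begin{proof} (i) The type $r$ determines the field $B$ over $\Mb$. The prescribed colouring of $G(B)\setminus G(\Mb)$ is good, because this set is $\Lambda$-invariant and $\st(\lambda y)=\lambda\st(y)$ for $\lambda\in\Lambda$. Together with the colouring of $G(\Mb)$ it makes $B$ a coloured field extending $\Mb$. Existence now follows from Lemma \ref{companion}(ii), applied in a saturated elementary extension of $\Mb$, and uniqueness from Lemma \ref{companion}(iii).

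(ii) The elements $x$ and $gx$ generate the same field over $\Mb$. So $g\hat r$ extends $gr$ and has the property in (i). Likewise $\sigma\hat r$ extends $\sigma r$ and has that property, since elementary maps preserve colours and standard parts. Now use uniqueness.
\end{proof}

\noindent
{\em Proof of Theorem \ref{second}.}
Let $r$ be a global generic type of $G$ in the $L_0$-reduct of $\Mb$, and put $p=\hat r$. By Fact \ref{fsg}, $\Stab(r)=\ker(\st)$, and there is a small model $M_0\prec\Mb$ in which every left translate of $r$ is finitely satisfiable. These translates are therefore fixed by $\operatorname{Aut}(\Mb/M_0)$. By Lemma \ref{lift}, $\Stab(p)=\ker(\st)$ and every left translate of $p$ is invariant over $M_0$.

The group $\ker(\st)$ is type-definable and has bounded index. Let $H$ be any subgroup of bounded index which is type-definable over a small model $M$. Elements with the same type over $M$ lie in the same right coset of $H$. If $g\in\Stab(p)$ and $a$ realizes the restriction of $p$ to $M\cup\{g\}$, then $ga$ and $a$ have the same type over $M$, so $g\in H$. Thus $G^{00}$ exists in the expanded theory and equals $\ker(\st)=\Stab(p)$.

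Finally, $G$ is not definably amenable, by the counting argument of \cite{CHK}. For each $i$ the three sets $a_{ij}^{-1}C_i$ cover $G$. So an invariant measure would give each of the four disjoint sets $C_i$ measure at least $1/3$, which is impossible. \qed

\end{document}
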